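\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ZD{\Z^{d}_{\ast}}
\def\Hcal{\mathcal{H}}
\def\Fcal{\mathcal{F}}
\def\Gcal{\mathcal{G}}
\def\Pcal{\mathcal{P}}
\def\eps{\varepsilon}
\def\ind{\mathbf{1}}
\def\Hdim{\dim_{\rm H}}
\def\Pdim{\dim_{\rm P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}

\title[Sparse Davenport series]{An elementary multifractal analysis\\ of sparse Davenport series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 26A16, 28A78, 28A80}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Durand and Jaffard on the spectrum of singularities of sparse series $\sum a_{n}\{n\cdot x\}$ on $\R^{d}$. Their formula for the H\"older exponent and their large intersection theorem are proved as well. No ubiquity theorem, mass transference principle or gauge function is used.
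\end{abstract}

\maketitle

\section{Introduction}

Write $\{t\}=t-\lfloor t\rfloor-1/2$ when the real number $t$ is not an integer, and $\{t\}=0$ when it is. A {\em Davenport series} in $d\geq 1$ variables is a function
\begin{equation}\label{eq:dav}
f(x)=\sum_{n\in\ZD}a_{n}\{n\cdot x\},\qquad x\in\R^{d},
\end{equation}
where $\ZD=\Z^{d}\setminus\{0\}$. In this paper the real sequence $a=(a_{n})$ is always summable and, without loss of generality, odd. Its support is denoted by $S$.

These series are named after H.~Davenport~\cite{Dav}. Their multifractal analysis in one variable is due to S.~Jaffard~\cite{Jaf97,Jaf04}, and the case of several variables to A.~Durand and S.~Jaffard~\cite{DJ}. The main result of~\cite{DJ} concerns the series for which $S$ is sparse and the jumps do not cancel. It asserts that the points with H\"older exponent $h\in[0,\gamma_{a}]$ form a set of Hausdorff dimension $d-1+h/\gamma_{a}$ in every nonempty open set, where $\gamma_{a}$ is the rate of decay of the coefficients. This is Theorem~2 in~\cite{DJ}. It rests on a formula for the H\"older exponent (Theorem~1 there) and comes with a large intersection property (Theorem~3). We shall prove all three results, and we keep their numbering.

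In~\cite{DJ}, the exponent is computed by sorting the frequencies according to their size and to the position of their discontinuities. For the lower bound on the spectrum, a gauge function adapted to the coefficients is built by interpolation. It is then fed into a ubiquity theorem for affine subspaces~\cite{Dur09}, which relies on an extension~\cite{Dur08} of K.~Falconer's theory of sets with large intersection~\cite{Fal94}. We know of no other proof. More convenient criteria for large intersection have appeared since, notably those of T.~Persson and H.~Reeve~\cite{PR} and of Y.~He~\cite{He}. However, using them still means importing a general theorem on limsup sets, after which one has to pass to the sets where the exponent is exactly $h$.

Our proof consists of two elementary estimates. The first one is a H\"older bound for a single sawtooth, which is simply summed over the frequencies. The second one compares Lebesgue measure with its normalized restriction to a periodic family of slabs, uniformly over all {\em convex} sets. As convexity survives intersection with a slab, this estimate can be iterated at no cost, whatever the directions of the slabs. The outcome is one measure which gives both the spectrum and the large intersection property. Apart from basic measure theory, we only use Baire's theorem and the description of packing dimension by box dimensions.

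Several ingredients are borrowed. Bounding the exponent by means of nearby jumps is an idea of S.~Jaffard~\cite{Jaf97}. The passage from the jumps to the coefficients in Section~\ref{sec:proof1} and the covering argument of Section~\ref{subsec:upper} follow~\cite{DJ}. Measures on well approximable numbers were built as products of periodic densities by R.~Kaufman~\cite{Kau}, see also C.~Bluhm~\cite{Blu}; we follow that scheme, with the bound on convex sets in place of Fourier estimates. Using a measure to discard the points of smaller exponent is a standard device in multifractal analysis. Finally, the dimension of limsup sets with restricted frequencies is a classical subject, going back to H.~G.~Eggleston~\cite{Egg}, I.~Borosh and A.~S.~Fraenkel~\cite{BF} and B.~P.~Rynne~\cite{Ryn}.

Section~\ref{sec:jumps} gives a formula for the increments of $f$. The theorems are stated in Sections~\ref{sec:hold} and~\ref{sec:multi}, and commented on in Section~\ref{sec:remarks}. Their proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof23}.

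\section{Increments and jumps of Davenport series}\label{sec:jumps}

The function $\{n\cdot x\}$ jumps on the hyperplanes $H_{k,n}=\{x\in\R^{d}\:|\:n\cdot x=k\}$, for $k\in\Z$. Let $\Hcal_{d}$ be the set of pairs $(p,q)\in\Z\times\ZD$ such that $\gcd(p,q_{1},\ldots,q_{d})=1$ and the first nonzero coordinate of $q$ is positive. Each $(k,n)\in\Z\times\ZD$ can be written in exactly one way as $(lp,lq)$ with $(p,q)\in\Hcal_{d}$ and $l\in\Z\setminus\{0\}$. Thus $\Hcal_{d}$ lists the above hyperplanes without repetition. For $q\in\ZD$, put
\[
A_{q}=2\sum_{l\geq 1}a_{lq}\qquad\mbox{and}\qquad\overline{a}_{q}=\sup_{l\geq 1}|a_{lq}|.
\]
Both quantities are bounded by $\|a\|_{1}$ in absolute value, and tend to zero as $q\to\infty$. We let $D$ be the union of the hyperplanes $H_{p,q}$ with $(p,q)\in\Hcal_{d}$ and $A_{q}\neq 0$.

Given $x\in\R^{d}$ and $n\in\ZD$, let $\delta_{n}(x)$ be the distance from $x$ to the nearest hyperplane $H_{k,n}$ {\em that does not contain $x$}, so that
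\begin{equation}\label{eq:delta}
0<\delta_{n}(x)\leq 1/|n|\leq 1.
\end{equation}
With the convention $\sgn 0=0$, we define
\[
e_{n}(x,v)=\{n\cdot(x+v)\}-\{n\cdot x\}+\tfrac{1}{2}\ind_{\Z}(n\cdot x)\sgn(n\cdot v).
\]
This is the increment of the $n$-th sawtooth, with its possible jump at $x$ removed. The sawtooth has slope one between integers, and $\{t\}+\frac{1}{2}\sgn t=t$ for $|t|<1$. Hence
\begin{equation}\label{eq:en}
|e_{n}(x,v)|\leq 1\quad\mbox{for all $v$},\qquad e_{n}(x,v)=n\cdot v\quad\mbox{if }|v|<\delta_{n}(x).
\end{equation}

\begin{lem}\label{lem:incr}
For all $x,v\in\R^{d}$,
\[
f(x+v)-f(x)=\sum_{n\in S}a_{n}e_{n}(x,v)-\frac{1}{2}\sum_{\substack{(p,q)\in\Hcal_{d}\\ x\in H_{p,q}}}A_{q}\sgn(q\cdot v).
\]
\end{lem}

\begin{proof}
The vectors $n\in\ZD$ with $n\cdot x\in\Z$ are the vectors $lq$, where $l\neq 0$, $(p,q)\in\Hcal_{d}$ and $x\in H_{p,q}$, each being obtained once. As $a$ is odd, $\sum_{l\neq 0}a_{lq}\sgn(lq\cdot v)=A_{q}\sgn(q\cdot v)$. All the sums converge absolutely, and the formula follows.
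\end{proof}

By~(\ref{eq:en}) and dominated convergence, the first sum tends to zero with $v$. In particular, $f$ is continuous outside $D$. Given $(p,q)\in\Hcal_{d}$, call a point $z\in H_{p,q}$ {\em generic} if it lies on no other hyperplane of the list. Generic points are dense in $H_{p,q}$, because each of the countably many other hyperplanes meets it in a proper, possibly empty, affine subspace. At a generic point, Lemma~\ref{lem:incr} gives
\begin{equation}\label{eq:jump}
\lim_{t\downarrow 0}\bigl(f(z+tq)-f(z)\bigr)=-A_{q}/2.
\end{equation}
Thus $D$ is the set of discontinuities of $f$, as shown in~\cite[Section~3]{DJ}.

\section{Pointwise regularity in the sparse case}\label{sec:hold}

\begin{df}
Given $\alpha>0$, we write $f\in C^{\alpha}(x)$ if $f(y)-P(y)={\rm O}(|y-x|^{\alpha})$ in a neighborhood of $x$, for some polynomial $P$ of degree less than $\alpha$. The {\em H\"older exponent} $h_{f}(x)$ is the supremum of these $\alpha$, and is zero if there are none.
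\end{df}

The next lemma is a form of the bound in~\cite[Lemma~1]{Jaf97} and~\cite[Lemma~2]{DJ}. It shows in particular that $h_{f}$ vanishes on $D$.

\begin{lem}\label{lem:jump}
If $f\in C^{\alpha}(x)$, there is a constant $C$ such that
\[
\forall (p,q)\in\Hcal_{d}\qquad |A_{q}|\leq C\dist(x,H_{p,q})^{\alpha}.
\]
\end{lem}

\begin{proof}
Suppose that $|f(y)-P(y)|\leq C_{0}|y-x|^{\alpha}$ for $|y-x|<R$. Since $P$ is continuous, (\ref{eq:jump}) also holds for $f-P$. Hence $|A_{q}|\leq 4C_{0}|z-x|^{\alpha}$ for every generic $z\in H_{p,q}$ with $|z-x|<R$. By density, this settles the case where $\dist(x,H_{p,q})<R$. For the other hyperplanes, the constant $\|a\|_{1}R^{-\alpha}$ will do.
\end{proof}

We now introduce the two hypotheses of~\cite{DJ}.

\begin{df}\label{df:hyp}
The series~(\ref{eq:dav}) is {\em sparse} if $\#\{n\in S\:|\:|n|<R\}={\rm O}(R^{\eps})$ as $R\to\infty$, for every $\eps>0$. It is {\em not asymptotically jump canceling} if, for every $\eps>0$,
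\begin{equation}\label{eq:nocancel}
\overline{a}_{q}^{\,1+\eps}\leq|A_{q}|\qquad\mbox{for all but finitely many $q$.}
\end{equation}
\end{df}

The second condition is written $\theta_{a}\leq 1$ in~\cite{DJ}. The first one will only be used through the following consequence, obtained by summing over dyadic shells:
\begin{equation}\label{eq:sparse}
\forall\eps>0\qquad\sum_{n\in S}|n|^{-\eps}<\infty.
\end{equation}

Let $\delta^{\Pcal}_{q}(x)$ be the distance from $x$ to the union of the hyperplanes $H_{p,q}$ with $\gcd(p,q_{1},\ldots,q_{d})=1$. Every $p\equiv 1$ modulo $\gcd(q_{1},\ldots,q_{d})$ is admissible, so $\delta^{\Pcal}_{q}(x)\leq 1/2$. We set
\[
\omega_{A}(x)=\liminf_{\substack{q\to\infty\\ A_{q}\neq 0}}\frac{\log|A_{q}|}{\log\delta^{\Pcal}_{q}(x)},\qquad
\omega_{a}(x)=\liminf_{\substack{n\to\infty\\ n\in S}}\frac{\log|a_{n}|}{\log\delta_{n}(x)},\qquad
\gamma_{a}=\liminf_{\substack{n\to\infty\\ n\in S}}\frac{-\log|a_{n}|}{\log|n|}.
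\]
A lower limit over a finite set is infinite, and a quotient with denominator $\log 0$ is zero.

\begin{thm}\label{thm:hold}
Suppose that $f$ is sparse and not asymptotically jump canceling. Then
\[
\forall x\in\R^{d}\qquad h_{f}(x)\leq\omega_{A}(x)\leq\omega_{a}(x)\leq\gamma_{a},
\]
and $h_{f}(x)=\omega_{A}(x)=\omega_{a}(x)$ whenever $x\notin D$.
\end{thm}

Let us compare this with Theorem~1 and Corollary~3 in~\cite{DJ}. There, $\delta_{n}(x)$ is the distance to all the hyperplanes $H_{k,n}$, including one through $x$, and the equalities are obtained outside the union $D'\supseteq D$ of all the $H_{k,n}$ with $n\in S$. The two definitions of $\omega_{a}$ agree outside $D'$, so we recover these equalities and extend them to every point of continuity.

In fact, the two definitions can differ only if $n\cdot x\in\Z$ for infinitely many $n\in S$, and at such points the change is necessary. For example, if $d=1$ and the nonzero coefficients are $a_{\pm 2^{j}}=\pm 2^{-j}$ for $j\geq 0$, then $\omega_{A}(0)=1$. The unmodified distances all vanish at the origin, so with them the middle inequality would read $1\leq 0$.

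\section{Consequences for multifractal analysis}\label{sec:multi}

The {\em iso-H\"older sets} and the {\em singularity sets} of $f$ are respectively
\[
E_{f}(h)=\{x\in\R^{d}\:|\:h_{f}(x)=h\}\qquad\mbox{and}\qquad E'_{f}(h)=\{x\in\R^{d}\setminus D\:|\:h_{f}(x)\leq h\}.
\]
In the setting of Theorem~\ref{thm:hold}, $E_{f}(h)$ is empty for $h>\gamma_{a}$. The main theorem deals with the remaining values of $h$. Hausdorff and packing dimensions are denoted by $\Hdim$ and $\Pdim$.

\begin{thm}\label{thm:spec}
Suppose that $f$ is sparse and not asymptotically jump canceling, with $0<\gamma_{a}<\infty$. If $0\leq h\leq\gamma_{a}$ and $W\subseteq\R^{d}$ is open and nonempty, then
\[
\Hdim(E_{f}(h)\cap W)=d-1+\frac{h}{\gamma_{a}}.
\]
\end{thm}

The companion result involves the following classes, introduced in~\cite{Fal94}.

\begin{df}\label{df:lic}
Let $0<t\leq d$. A set $E\subseteq\R^{d}$ belongs to the class $\Gcal^{t}$ of {\em sets with large intersection} if it is a $G_{\delta}$-set and $\Hdim\bigcap_{i\geq 1}\varsigma_{i}(E)\geq t$ for every sequence $(\varsigma_{i})_{i\geq 1}$ of similarities of $\R^{d}$.
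\end{df}

\begin{thm}\label{thm:lic}
Under the assumptions of Theorem~\ref{thm:spec}, let $0<h\leq\gamma_{a}$. Then $E'_{f}(h)\in\Gcal^{d-1+h/\gamma_{a}}$ and, for every nonempty open set $W$,
\[
\Hdim(E'_{f}(h)\cap W)=d-1+\frac{h}{\gamma_{a}}\qquad\mbox{and}\qquad\Pdim(E'_{f}(h)\cap W)=d.
\]
\end{thm}

Theorem~3 in~\cite{DJ} says that $E'_{f}(h)$ contains a member of this class; here we also check that it is itself a $G_{\delta}$-set.

\section{Concluding remarks and open problems}\label{sec:remarks}

\subsection{Intersections of iso-H\"older sets}

For $h>0$, both theorems are deduced from Proposition~\ref{prp:main} below, according to which $E_{f}(h)$ keeps its dimension when countably many similar copies of it are intersected. This does not follow formally from Theorem~\ref{thm:lic}. For L\'evy's functions, which are one-dimensional Davenport series whose frequencies are the powers of an integer, the case of a set and one translate is contained in the work of S.~Jaffard, L.~Liao and Q.~Zhang~\cite{JLZ}. They also consider two different exponents, a more delicate problem.

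\subsection{Limits of the method}

The proof in~\cite{DJ} gives along the way some information on Hausdorff measures with general gauge functions. This is not part of the three theorems, and we do not recover it. Nor do we address the question, raised in~\cite{DJ}, of whether the sets $E_{f}(h)$ with $h$ finite have dimension exactly $d-1$ when $S$ is infinite and $\gamma_{a}=\infty$. In that case, the points of smaller exponent can no longer be discarded by comparing dimensions.

\section{Proof of Theorem~\ref{thm:hold}}\label{sec:proof1}

We fix $x$ and drop it from the notation $\delta_{n}(x)$ and $\delta^{\Pcal}_{q}(x)$. The inequality $\omega_{a}(x)\leq\gamma_{a}$ is immediate from~(\ref{eq:delta}). Three others remain.

\smallskip
{\em First, $h_{f}(x)\leq\omega_{A}(x)$.} Let $f\in C^{\alpha}(x)$ and $\eps>0$. Lemma~\ref{lem:jump} gives $|A_{q}|\leq C(\delta^{\Pcal}_{q})^{\alpha}$. Since $A_{q}\to 0$, we get $|A_{q}|^{1+\eps}\leq(\delta^{\Pcal}_{q})^{\alpha}$ for large $q$, so that $\omega_{A}(x)\geq\alpha/(1+\eps)$.

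\smallskip
{\em Second, $\omega_{A}(x)\leq\omega_{a}(x)$.} Let $0<\alpha<\omega_{A}(x)$ and $\eps>0$. By~(\ref{eq:nocancel}), there is a finite set $F\subseteq\ZD$ such that
\[
\forall q\notin F\qquad\overline{a}_{q}^{\,1+\eps}\leq|A_{q}|\leq(\delta^{\Pcal}_{q})^{\alpha}.
\]
Given $n\in S$, write a hyperplane that realizes $\delta_{n}$ in the form $H_{p,q}$, with $(p,q)\in\Hcal_{d}$ and $n$ a multiple of $q$. Then $|a_{n}|\leq\overline{a}_{q}$, and both $\delta^{\Pcal}_{q}$ and $\delta_{q}$ are at most $\delta_{n}\leq 1/|n|$. As $\delta_{q}$ is bounded away from zero on $F$, we have $q\notin F$ once $n$ is large. Thus $|a_{n}|^{1+\eps}\leq\delta_{n}^{\alpha}$ for large $n$, and $\omega_{a}(x)\geq\alpha/(1+\eps)$.

\smallskip
{\em Third, $\omega_{a}(x)\leq h_{f}(x)$ if $x\notin D$.} Let $0<\alpha<\alpha+\eps<\omega_{a}(x)$. For large $n\in S$, we have $|a_{n}|\delta_{n}^{-\alpha}\leq\delta_{n}^{\eps}\leq|n|^{-\eps}$. Hence, by~(\ref{eq:sparse}),
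\[
M=\sum_{n\in S}|a_{n}|\,\delta_{n}^{-\alpha}<\infty.
\]
Note that $|n\cdot v|\leq|v|/\delta_{n}$. Considering separately $|v|<\delta_{n}$ and $|v|\geq\delta_{n}$, we deduce from~(\ref{eq:en}) that, for every $v$,
\begin{align*}
|e_{n}(x,v)|&\leq(|v|/\delta_{n})^{\alpha}&&\mbox{if }\alpha\leq 1,\\
|e_{n}(x,v)-n\cdot v|&\leq 2(|v|/\delta_{n})^{\alpha}&&\mbox{if }\alpha>1.
\end{align*}
Put $\xi=0$ in the first case and $\xi=\sum_{n}a_{n}n$ in the second, where the series converges because $|n|\leq\delta_{n}^{-\alpha}$. Since $x\notin D$, the last sum in Lemma~\ref{lem:incr} vanishes, and we obtain
\[
|f(x+v)-f(x)-\xi\cdot v|\leq 2M|v|^{\alpha}.
\]
Thus $f\in C^{\alpha}(x)$, which completes the proof.\qed

\section{Proof of Theorems~\ref{thm:spec} and~\ref{thm:lic}}\label{sec:proof23}

From now on, $f$ satisfies the assumptions of Theorem~\ref{thm:spec}.

\subsection{Covering the singularities}\label{subsec:upper}

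\begin{lem}\label{lem:upper}
Let $h\geq 0$. Then $E'_{f}(h)$ is a $G_{\delta}$-set, and
\[
\Hdim\{x\in\R^{d}\:|\:h_{f}(x)\leq h\}\leq d-1+h/\gamma_{a}.
\]
\end{lem}

\begin{proof}
For $\alpha>0$ and $n\in S$, put $r_{n}=|a_{n}|^{1/\alpha}$ and consider the open set
\[
U_{n}=\{x\:|\:\delta_{n}(x)<r_{n}\}=\bigcup_{k\in\Z}\{x\:|\:0<\dist(x,H_{k,n})<r_{n}\}.
\]
The points that lie in infinitely many $U_{n}$ form a $G_{\delta}$-set $L(\alpha)$. By Theorem~\ref{thm:hold}, $E'_{f}(h)$ is the intersection of the sets $L(\alpha)\setminus D$ over the rationals $\alpha>h$. Since $D$ is a countable union of hyperplanes, the first assertion follows, and the second reduces to the bound $\Hdim L(\alpha)\leq d-1+\alpha/\gamma_{a}$.

Within a fixed ball, only ${\rm O}(|n|)$ values of $k$ contribute to $U_{n}$, so this set is covered there by ${\rm O}(|n|r_{n}^{1-d})$ cubes of side $r_{n}$. If $\sigma>\alpha/\gamma_{a}$, there is an $\eps>0$ such that $r_{n}^{\sigma}\leq|n|^{-1-\eps}$ for large $n\in S$. By~(\ref{eq:sparse}), the series $\sum_{n\in S}|n|r_{n}^{1-d}\,r_{n}^{d-1+\sigma}$ converges. Its tails tend to zero, so $L(\alpha)$ has zero $(d-1+\sigma)$-dimensional Hausdorff measure.
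\end{proof}

\subsection{Measures carried by periodic families of slabs}\label{subsec:slabs}

This subsection does not involve Davenport series. A {\em grating} with period $\ell$ and width $\rho\in(0,\ell]$ is a closed set of the form
\[
G=\bigcup_{k\in\Z}\{x\in\R^{d}\:|\:b+k\ell\leq u\cdot x\leq b+k\ell+\rho\},
\]
where $u$ is a unit vector and $b\in\R$. We associate with it the density $w_{G}=(\ell/\rho)\ind_{G}$ and the numbers $\eta_{\sigma}(G)=\ell\rho^{-\sigma}$, for $0<\sigma<1$. A similarity of ratio $\lambda$ maps gratings to gratings and multiplies $\eta_{\sigma}$ by $\lambda^{1-\sigma}$.

\begin{lem}\label{lem:convex}
For every grating $G$, every bounded convex set $K$ and every $\sigma\in(0,1)$,
\[
\left|\int_{K}(w_{G}-1)\right|\leq\eta_{\sigma}(G)\,(\diam K)^{d-1+\sigma}.
\]
\end{lem}

\begin{proof}
Let $r=\diam K$. A line parallel to $u$ meets $K$ in an interval. On this line, $w_{G}$ has period $\ell$ and mean one, so whole periods contribute nothing to the integral of $w_{G}-1$. Removing them leaves an interval $I$ of length at most $\min\{\ell,r\}$. Both $\int_{I}w_{G}$ and $\int_{I}1$ lie between zero and $\ell\min\{1,r/\rho\}$, so they differ by at most $\ell(r/\rho)^{\sigma}$. The projection of $K$ onto $u^{\perp}$ fits in a $(d-1)$-dimensional cube of side $r$, and Fubini's theorem gives the result.
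\end{proof}

\begin{prp}\label{prp:measure}
Let $0<s\leq 1$ and let $W$ be a nonempty open set. Let $\Fcal_{1},\Fcal_{2},\ldots$ be families of gratings such that
\[
\forall j\geq 1\quad\forall\sigma\in(0,s)\qquad\inf_{G\in\Fcal_{j}}\eta_{\sigma}(G)=0.
\]
Then there exist gratings $G_{j}\in\Fcal_{j}$ and a nonzero finite Borel measure $\mu$ supported in $W\cap\bigcap_{j}G_{j}$ for which every set of Hausdorff dimension less than $d-1+s$ is negligible.
\end{prp}

\begin{proof}
Fix a closed cube $Q\subseteq W$ with $0<\diam Q\leq 1$, and positive numbers $\sigma_{1}<\sigma_{2}<\cdots$ tending to $s$. Starting from $g_{0}=\ind_{Q}/\vol(Q)$, we define $g_{j}=g_{j-1}w_{G_{j}}$, where $G_{j}\in\Fcal_{j}$ is chosen so that
\begin{equation}\label{eq:step}
\left|\int_{K}(g_{j}-g_{j-1})\right|\leq 2^{-j-1}(\diam K)^{d-1+\sigma_{j}}\qquad\mbox{for all bounded convex $K$.}
\end{equation}
To see that this is possible, intersect $Q$ with one slab from each of $G_{1},\ldots,G_{j-1}$ in all possible ways. This yields finitely many nonempty convex sets $P_{1},\ldots,P_{N}$, and $g_{j-1}=c\,(\ind_{P_{1}}+\cdots+\ind_{P_{N}})$ almost everywhere, for some $c>0$. Applying Lemma~\ref{lem:convex} to the sets $K\cap P_{1},\ldots,K\cap P_{N}$, we get~(\ref{eq:step}) as soon as $cN\eta_{\sigma_{j}}(G_{j})\leq 2^{-j-1}$.

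Taking $K=Q$ in~(\ref{eq:step}) shows that $1/2\leq\int g_{j}\leq 3/2$ for all $j$. A subsequence of the measures with densities $g_{j}$ therefore converges weakly on $Q$ to a nonzero finite measure $\mu$. Since $g_{j}$ vanishes outside the closed set $G_{i}$ for $j\geq i$, the support of $\mu$ lies in every $G_{i}$.

Fix $i\geq 1$, and let $B$ be an open ball of diameter $r\leq 1$. Summing~(\ref{eq:step}), we find that for all $j\geq i$,
\[
\int_{B}g_{j}\leq\int_{B}g_{i}+r^{d-1+\sigma_{i}}\leq(\|g_{i}\|_{\infty}+1)\,r^{d-1+\sigma_{i}}.
\]
As $B$ is open, $\mu(B)$ satisfies the same bound. A set of dimension less than $d-1+s$ has dimension less than $d-1+\sigma_{i}$ for some $i$. It can thus be covered by open balls $B$ with $\sum(\diam B)^{d-1+\sigma_{i}}$ arbitrarily small, so it is $\mu$-negligible.
\end{proof}

\subsection{End of the proof}

\begin{prp}\label{prp:main}
Let $0<h\leq\gamma_{a}$. For every nonempty open set $W$ and every sequence $(\varsigma_{i})_{i\geq 1}$ of similarities,
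\[
\Hdim\Bigl(W\cap\bigcap_{i\geq 1}\varsigma_{i}(E_{f}(h))\Bigr)=d-1+\frac{h}{\gamma_{a}}.
\]
\end{prp}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:upper}. Put $s=h/\gamma_{a}$, and choose frequencies $n_{m}\in S$ with $|n_{m}|\to\infty$ along which the lower limit defining $\gamma_{a}$ is attained. Let $\Gamma_{m}$ be the grating with parameters
\[
u=n_{m}/|n_{m}|,\qquad\ell=1/|n_{m}|,\qquad b=\rho=\rho_{m}=|n_{m}|^{-1/s}.
\]
Each point of $\Gamma_{m}$ is at a distance between $\rho_{m}$ and $2\rho_{m}$ from some $H_{k,n_{m}}$, so $\delta_{n_{m}}\leq 2\rho_{m}$ on $\Gamma_{m}$. If $y$ belongs to infinitely many $\Gamma_{m}$, Theorem~\ref{thm:hold} thus gives
\begin{equation}\label{eq:atmost}
h_{f}(y)\leq\omega_{a}(y)\leq\lim_{m\to\infty}\frac{\log|a_{n_{m}}|}{\log(2\rho_{m})}=s\gamma_{a}=h.
\end{equation}

Moreover, $\eta_{\sigma}(\Gamma_{m})=\rho_{m}^{s-\sigma}$ tends to zero when $\sigma<s$. Let $(i_{j})_{j\geq 1}$ be a sequence of positive integers in which each of them occurs infinitely often. Proposition~\ref{prp:measure} applies to the families
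\[
\Fcal_{j}=\{\varsigma_{i_{j}}(\Gamma_{m})\:|\:m\geq j\}
\]
and provides a measure $\mu$. For every $x$ in its support and every $i$, the point $\varsigma_{i}^{-1}(x)$ lies in infinitely many $\Gamma_{m}$, so its exponent is at most $h$ by~(\ref{eq:atmost}). If this exponent is less than $h$, then $x$ belongs to one of the countably many sets
\[
\varsigma_{i}\bigl(\{y\:|\:h_{f}(y)\leq h'\}\bigr),\qquad i\geq 1,\quad h'\in[0,h)\mbox{ rational}.
\]
By Lemma~\ref{lem:upper}, each of them has dimension less than $d-1+s$, and is therefore $\mu$-negligible. Hence $\mu$-almost every point lies in $W\cap\bigcap_{i}\varsigma_{i}(E_{f}(h))$. This set is not negligible, so its dimension is at least $d-1+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
For $h>0$, let every $\varsigma_{i}$ be the identity in Proposition~\ref{prp:main}. For $h=0$, the upper bound is in Lemma~\ref{lem:upper}. To get the lower bound, pick $x\in W$. Since $\omega_{A}(x)\leq\gamma_{a}<\infty$ and $A_{q}\to 0$, the distance $\delta^{\Pcal}_{q}(x)$ tends to zero along some sequence of vectors $q$ with $A_{q}\neq 0$. Hence $W$ meets a hyperplane contained in $D$, and $D\subseteq E_{f}(0)$ by Lemma~\ref{lem:jump}.
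\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lic}]
As $h>0$ and $h_{f}$ vanishes on $D$, the set $E'_{f}(h)$ contains $E_{f}(h)$. Lemma~\ref{lem:upper} and Proposition~\ref{prp:main} then give its Hausdorff dimension in $W$, and show that it satisfies Definition~\ref{df:lic} with $t=d-1+h/\gamma_{a}$.

In particular, $E'_{f}(h)$ is a dense $G_{\delta}$-set. The packing dimension of a set is the infimum, over its countable covers by bounded sets, of the supremum of their upper box dimensions, see~\cite[Chapter~3]{Fal03}. By Baire's theorem, any such cover of $E'_{f}(h)\cap W$ has a member whose closure contains a ball. That member has upper box dimension $d$, so $\Pdim(E'_{f}(h)\cap W)=d$.
\end{proof}

\end{document}
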